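\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\re}{{\mathbb R}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\ba}{{\boldsymbol{a}}}
\newcommand{\bb}{{\boldsymbol{b}}}
\newcommand{\be}{{\boldsymbol{e}}}
\newcommand{\bn}{{\boldsymbol{n}}}
\newcommand{\bp}{{\boldsymbol{p}}}
\newcommand{\bq}{{\boldsymbol{q}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\bw}{{\boldsymbol{w}}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\by}{{\boldsymbol{y}}}
\newcommand{\bz}{{\boldsymbol{z}}}
\newcommand{\bxi}{{\boldsymbol{\xi}}}
\newcommand{\bet}{{\boldsymbol{\eta}}}
\newcommand{\ball}{{\mathbb B}}
\newcommand{\head}[1]{\bigskip\begin{center}{\large\textbf{#1}}\end{center}\medskip}
\newcommand{\subhead}[1]{\medskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
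\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\newtheorem{defi}{Definition}

\title{Self-dual antinorms: classification in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An antinorm is self-dual when its unit antiball coincides with its own polar.
Such antinorms have been classified only in the plane. We classify them in every
dimension~$d$, on the positive orthant and on any other self-dual cone. Explicit
formulas put them in one-to-one correspondence with the bounded odd functions of
$d-1$ variables that satisfy one convexity condition. We also give a finite
construction of all autopolar conic polyhedra and prove that they approximate
every self-dual antinorm on the orthant. For $d\ge 3$, the symmetric self-dual
antinorm is not unique: such antinorms form a Hilbert cube, and none of them is
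piecewise linear. An application to spherical bodies of constant width is given.

\begin{flushright}
\textbf{AMS 2020} {\em Mathematical Subject classification: 52A21, 52B11, 46B10}
\end{flushright}
\end{abstract}

\head{1. Introduction}

Throughout the paper, $K\subset\re^d$, $d\ge2$, is a {\em self-dual cone}, i.e., it
coincides with $K'=\{\by \mid (\bx,\by)\ge0 \text{ for all } \bx\in K\}$. Such a cone is
closed, convex, solid and pointed. The principal example is the orthant~$\re^d_+$.

\begin{defi}
A concave, positively homogeneous function $f:K\to\re_+$, $f\not\equiv0$, is called an
{\em antinorm}, and $\{\bx\in K\mid f(\bx)\ge1\}$ is its {\em antiball}. The {\em dual}
of $f$ and the {\em polar} of a set $X\subset K$ are
$$
f^*(\by)=\inf_{f(\bx)\ge1}(\bx,\by),\quad \by\in K,\qquad
X^*=\{\by\in K\mid (\bx,\by)\ge1 \text{ for all }\bx\in X\}.
$$
We call $f$ {\em self-dual} if $f^*=f$, and $G\subset K$ an {\em autopolar body} if $G^*=G$.
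\end{defi}

The natural domain of $f^*$ is $K'$, so the assumption $K'=K$ loses nothing. If $f$ has
the antiball $G$, then $f^*$ has the antiball $G^*$. Conversely, an autopolar body $G$
is the antiball of the antinorm $f(\by)=\inf_{\bx\in G}(\bx,\by)$. Thus self-dual
antinorms and autopolar bodies are the same objects.

Protasov~\cite[Theorems 4 and 5]{P22} described all self-dual antinorms on $\re^2_+$
and proved that $\sqrt{2x_1x_2}$ is the only symmetric one. He posed three problems for
$d\ge3$: (1) to characterise the self-dual antinorms; (2) to decide whether there are
autopolar polyhedra other than cylinders over lower-dimensional ones; (3) to decide
whether $\sqrt d\,(x_1\cdots x_d)^{1/d}$ is the only symmetric self-dual antinorm.

Our main result, Theorem~\ref{th.main} in Section~3, solves the first problem for all
$d$ and all $K$, without any regularity assumptions. It parametrizes the self-dual
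antinorms bijectively by a convex set of odd functions. In Section~4 we construct all
autopolar polyhedra and show that they are dense. Section~5 determines, for any group of
symmetries of $K$, when the invariant self-dual antinorm is unique. In particular, the
answer to the third problem is negative for every $d\ge3$. Sections~6 and~7 contain open
problems and an application.

\smallskip

\textbf{Related works}. The second problem was solved affirmatively by
Makarov~\cite{M23}. The strongest earlier result known to us is due to Makarov and
Protasov~\cite{MP25}. They lift a self-dual antinorm from a hyperplane $x_i=\mu x_j$ to
$\re^d_+$, show that for $d=3$ this misses some autopolar polyhedra, and leave the
classification open. Proposition~\ref{p.split} below shows that allowing other
hyperplanes would not suffice. We know of no earlier answer to the third problem.

Several of our tools are borrowed. The description by odd functions imitates the
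classical treatment of bodies of constant width, see~\cite{MMO}; the Hilbert cube appears
in that setting in~\cite{BZ}. The key computation in Proposition~\ref{p.cone} is a
form of Moreau's theory of envelopes~\cite{Mo65}, and it leads to a fixed point equation
for the Legendre transform of the type studied in~\cite{IRR}. The averaging in
Corollary~\ref{c.all} is a form of the proximal average~\cite{BGLW}. A related
interpolation shows that the symplectically self-polar bodies form a contractible
space~\cite{B26}. Completing a set that lies in its own polar is also a known principle:
see~\cite{ASW} for general dualities and Jensen~\cite{J} for polytopes. Sections~4 and~7
use this principle, and we do not claim it as new.

\smallskip

\textbf{Notation}. Vectors are written in bold, $|\cdot|$ is the Euclidean norm, and
$\ball$ is the closed unit ball. We fix a unit vector $\be\in{\rm int}\,K$ and put
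$L=\be^\perp\subset\re^d$. The point of $K$ nearest to $\bxi$ is denoted by $\bxi_+$. For
$K=\re^d_+$ we take $\be=d^{-1/2}(1,\ldots,1)$; then $L=\{\bxi\mid\sum\xi_i=0\}$ and
$\bxi_+$ has the coordinates $\max\{\xi_i,0\}$.

\head{2. Antinorms and cones}

For a convex cone $C\subset\re^n$, put $m_C(\bv)=\sup\{(\bv,\bx)\mid\bx\in C\cap\ball\}$.
This is the length of the point of $\overline C$ nearest to $\bv$. By Moreau's
theorem~\cite{Mo62}, $\bv$ is the orthogonal sum of its nearest points in $\overline C$
and in $-C'$. Hence
\begin{equation}\label{eq.moreau}
m_C(\bv)^2+m_{C'}(-\bv)^2=|\bv|^2 .
\end{equation}
In particular, $|\bxi_+|=m_K(\bxi)$ is convex in $\bxi$, and
$|\bxi_+|^2+|(-\bxi)_+|^2=|\bxi|^2$.

We identify $\re^d$ with the hyperplane $t=0$ in $\re^{d+1}=\re^d\times\re$ and assign to
an antinorm $f$ the convex cone $C_f=\{(\bx,t)\mid\bx\in K,\ |t|\le f(\bx)\}$.

\begin{lemma}\label{l.cone}
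We have $(C_f)'=C_{f^*}$. The map $f\mapsto C_f$ is a bijection from the self-dual
antinorms on $K$ onto the self-dual cones in $\re^{d+1}$ that are symmetric about $\re^d$
and meet it in $K$.
\end{lemma}

{\tt Proof.} A point with components $\by,s$ belongs to $(C_f)'$ if and only if
$(\bx,\by)\ge|s|f(\bx)$ for all $\bx\in K$, that is, $\by\in K$ and $|s|\le f^*(\by)$.

It remains to show that a cone $C$ as in the statement has the form $C_f$. By symmetry
and convexity, $C$ projects onto $K$. It contains neither of the points $(0,\pm1)$,
since their scalar product is negative. So $f(\bx)=\max\{t\mid(\bx,t)\in C\}$ is finite.
It is nonnegative, concave and homogeneous, and $f\not\equiv0$ because $C$ is solid.
Clearly $C=C_f$. \eop

For the antiball $B$ of an antinorm, define
\begin{equation}\label{eq.H}
H_B(\bxi)=\sup_{\bx\in B}\ \frac{1+(\bxi,\bx)}{\sqrt{1+|\bx|^2}}\,,\qquad\bxi\in L .
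\end{equation}
This function is convex and $1$-Lipschitz. It is positive, since $B$ contains a multiple of $\be$.

\begin{lemma}\label{l.H}
If $B$ is the antiball of $f$, then $H_B(\bxi)=m_{C_f}(\bxi,1)$. Consequently,
\begin{equation}\label{eq.dual}
H_B(\bxi)\ge|\bxi_+|,\qquad H_B(\bxi)^2+H_{B^*}(-\bxi)^2=1+|\bxi|^2 .
\end{equation}
\end{lemma}

{\tt Proof.} The number $m_{C_f}(\bxi,1)\ge H_B(\bxi)$ is positive, so it is the supremum
of $(\bxi,\bx)+t$ over the unit vectors $(\bx,t)\in C_f$. By symmetry we may assume
$t\ge0$, and by density $t>0$. These unit vectors are exactly
$(\by,1)/\sqrt{1+|\by|^2}$ with $\by\in B$. The inequality in (\ref{eq.dual}) holds
because $K\subset C_f$. The identity follows from (\ref{eq.moreau}), Lemma~\ref{l.cone}
and the symmetry of $C_{f^*}$. \eop

\head{3. Classification of self-dual antinorms}

\begin{defi}
We denote by $\cU$ the set of all odd functions $u:L\to[-1,1]$ for which the function
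$$
H_u(\bxi)=\sqrt{|\bxi_+|^2+\frac{1+u(\bxi)}2}
$$
is convex.
\end{defi}

A quadratic mean of nonnegative convex functions is convex, so $\cU$ is a convex set. It
contains $u=0$.

\begin{theorem}\label{th.main}
The autopolar bodies in $K$ are precisely the sets
\begin{equation}\label{eq.G}
G_u=\Bigl\{\bx\in K\ \Bigm|\ 1+(\bxi,\bx)\le H_u(\bxi)\sqrt{1+|\bx|^2}
\ \text{ for all }\bxi\in L\Bigr\},\qquad u\in\cU .
\end{equation}
The parameter $u$ of an autopolar body $G$ is unique and is found from $H_u=H_G$.
Thus every self-dual antinorm is $f_u(\by)=\min\limits_{\bx\in \overline{G_u}}{}^{\!\inf}(\bx,\by)$,
that is, $f_u(\by)=\inf_{\bx\in G_u}(\bx,\by)$, for exactly one $u\in\cU$.
\end{theorem}

Necessity is visible from (\ref{eq.dual}). The substance of the theorem is that every
$u\in\cU$ occurs. We first prove the corresponding statement for cones.

\subhead{3.1. Self-dual cones}

\begin{prop}\label{p.cone}
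Let $\be\in\re^n$ be a unit vector and $W=\be^\perp$. The map $C\mapsto h=m_C|_W$ is a
bijection from the self-dual cones containing $\be$ onto the convex, positively
homogeneous functions $h:W\to\re_+$ such that
\begin{equation}\label{eq.width}
h(\bv)^2+h(-\bv)^2=|\bv|^2,\qquad\bv\in W .
\end{equation}
The inverse map is given by
\begin{equation}\label{eq.inv}
C=\{\bx\mid(\bx,\be)\ge0,\ \ (\bv,\bx)\le h(\bv)|\bx|\ \text{ for all }\bv\in W\}.
\end{equation}
\end{prop}

{\tt Proof.} Let $C=C'$ contain $\be$. Then (\ref{eq.width}) follows from
(\ref{eq.moreau}), and $h$ is the support function of the compact convex set
$D=\pi(C\cap\ball)$, where $\pi$ is the orthogonal projection onto $W$. All points of $C$
satisfy $(\bx,\be)\ge0$. Let $\bx$ be a unit vector with $(\bx,\be)\ge0$ and
$\pi\bx\in D$. Then $\pi\bx+s\be\in C$ for some $s\le(\bx,\be)$, and adding a nonnegative
multiple of $\be$ gives $\bx\in C$. This proves (\ref{eq.inv}), and hence injectivity.

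Now let $h$ be given. The function $p=h^2/2$ is finite and convex, and
$p(\bv)+p(-\bv)=|\bv|^2/2$. Let $\hat p(\bz)=\sup_{\bv}[(\bz,\bv)-p(\bv)]$ be its Legendre
transform, and put
$$
\Phi(\bz)=\hat p(\bz)-\tfrac12|\bz|^2\ \in(-\infty,+\infty],\qquad\bz\in W .
$$
Since $p$ is in turn the Legendre transform of $\hat p$, we obtain
\begin{align}
\Phi(\bz)&=\sup_{\bv}\bigl[p(-\bv)-\tfrac12|\bv-\bz|^2\bigr]
=\sup_{\bw}\sup_{\bv}\bigl[-(\bv,\bw)-\hat p(\bw)-\tfrac12|\bv-\bz|^2\bigr]\notag\\
&=\sup_{\bw}\bigl[-(\bz,\bw)-\Phi(\bw)\bigr],\label{eq.fix}
\end{align}
where the inner supremum is attained at $\bv=\bz-\bw$. We have $\Phi(0)=0$, so $\Phi\ge0$
by (\ref{eq.fix}). Also $\Phi(\lambda\bz)=\lambda^2\Phi(\bz)$ for $\lambda>0$. Define
\begin{equation}\label{eq.C}
C=\{s\be+\bz\mid\bz\in W,\ s\ge0,\ 2\Phi(\bz)\le s^2\}.
\end{equation}
Clearly $\be\in C$. Let us show that $C=C'$, which will also imply that $C$ is a closed
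convex cone.

If $s\be+\bz$ and $r\be+\bw$ lie in $C$, then (\ref{eq.fix}) gives, for all $\lambda>0$,
$$
-(\bz,\bw)\le\Phi(\lambda\bz)+\Phi(\bw/\lambda)\le\tfrac12(\lambda^2s^2+\lambda^{-2}r^2).
$$
The infimum of the right-hand side is $sr$. Hence $C\subset C'$. Conversely, let
$s\be+\bz\in C'$; then $s\ge0$. If $\Phi(\bw)<\infty$ and $r=\sqrt{2\Phi(\bw)}$, then
$r\be+\bw\in C$, and so $-(\bz,\bw)-\Phi(\bw)\le sr-r^2/2\le s^2/2$. By (\ref{eq.fix}),
$2\Phi(\bz)\le s^2$. Hence $C'\subset C$.

Finally, $\pi(C\cap\ball)=\{\bz\mid2\Phi(\bz)+|\bz|^2\le1\}=\{\bz\mid\hat p(\bz)\le1/2\}$.
The last inequality means that $(\bz,\bv)\le\frac12(\lambda^{-1}+\lambda h(\bv)^2)$ for all
$\bv\in W$ and $\lambda>0$, that is, $(\bz,\bv)\le h(\bv)$ for all $\bv$. Therefore the
support function $m_C|_W$ of this set equals $h$. \eop

\subhead{3.2. Proof of the classification}

{\tt Proof of Theorem~\ref{th.main}.} Apply Proposition~\ref{p.cone} in $\re^{d+1}$, where
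$W=L\times\re$. Since the correspondence is bijective and commutes with the reflection
$t\mapsto-t$, the cone $C$ is symmetric about $\re^d$ if and only if $h(\bxi,t)$ is even
in $t$. Suppose this is the case. If $C\cap\re^d=K$, then $C\cap\ball$ projects onto
$K\cap\ball$, and hence $h(\bxi,0)=|\bxi_+|$. Conversely, let $h(\bxi,0)=|\bxi_+|$.
Since $\min_th(\bxi,t)=h(\bxi,0)$, formula (\ref{eq.inv}) gives the same set for
$C\cap\re^d$ as it gives for $K$.

By Lemma~\ref{l.cone}, the self-dual antinorms therefore correspond bijectively to the
convex homogeneous functions $h\ge0$ on $L\times\re$ that satisfy (\ref{eq.width}), are
even in $t$, and have $h(\bxi,0)=|\bxi_+|$.

Such an $h$ is determined by the convex function $H(\bxi)=h(\bxi,1)$. Define $u$ by
$H^2=|\bxi_+|^2+(1+u)/2$. By (\ref{eq.width}), $H(\bxi)^2+H(-\bxi)^2=1+|\bxi|^2$, which
says exactly that $u$ is odd. The inequality $h(\bxi,1)\ge h(\bxi,0)$ gives $u\ge-1$,
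and hence $|u|\le1$. Thus $u\in\cU$.

Conversely, for $u\in\cU$ put $h(\bxi,t)=|t|H_u(\bxi/|t|)$ for $t\ne0$, and
$h(\bxi,0)=|\bxi_+|$. Then
$$
|\bxi_+|^2\le h(\bxi,t)^2\le|\bxi_+|^2+t^2,
$$
so $h$ is continuous. It is convex on the half-space $t\ge0$, being the homogenization
of $H_u$. For fixed $\bxi$ it is minimal at $t=0$, hence nondecreasing in $t\ge0$.
Consequently $h(\bxi,t)=h(\bxi,|t|)$ is convex on the whole of $W$. Identity
(\ref{eq.width}) holds because $u$ is odd. We have obtained a bijection between $\cU$ and
the self-dual antinorms.

Let $f$ correspond to $u$, and let $G$ be its antiball. Lemma~\ref{l.H} gives $H_G=H_u$.
A point $\bx\in K$ lies in $G$ if and only if $(\bx,1)\in C_f$. By (\ref{eq.inv}) this
means that $(\bxi,\bx)+t\le h(\bxi,t)\sqrt{1+|\bx|^2}$ for all $(\bxi,t)$. By homogeneity,
continuity and evenness in $t$, it suffices to take $t=1$. Hence $G=G_u$. \eop

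The convexity condition in the definition of $\cU$ has an explicit general solution.

\begin{cor}\label{c.all}
The set $\cU$ consists precisely of the functions $u(\bxi)=g(\bxi)-g(-\bxi)$, where
$g(\bxi)=H_B(\bxi)^2-|\bxi_+|^2$ and $B$ is the antiball of an arbitrary antinorm on $K$.
\end{cor}

{\tt Proof.} By (\ref{eq.dual}), $0\le g\le1$ and $H_u^2=\frac12(H_B^2+H_{B^*}^2)$. So
$|u|\le 1$ and $H_u$ is convex. If $B$ is autopolar, this $u$ is its parameter, so every
element of $\cU$ occurs. \eop

\begin{ex}\label{ex.zero}
{\em Let $u=0$, and put $\nu(\bxi)=\min\{s\mid s\be+\bxi\in K\}$. Formula (\ref{eq.C})
for the cone $K$ shows that its function $\Phi$ is $\nu^2/2$. For the cone $C_{f_0}$ we
have $p(\bxi,t)=|\bxi_+|^2/2+t^2/4$, and hence $\Phi(\bxi,t)=(\nu(\bxi)^2+t^2)/2$. Thus
$f_0(s\be+\bxi)=\sqrt{s^2-\nu(\bxi)^2}$. On the orthant, $\nu(\bxi)=-\sqrt d\,\min_i\xi_i$,
and we obtain the self-dual antinorm
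\begin{equation}\label{eq.f0}
f_0(\bx)=\sqrt{\mu\,\bigl(2(x_1+\cdots+x_d)-d\mu\bigr)}\,,\qquad\mu=\min_ix_i .
\end{equation}
For $d=2$ it equals $\sqrt{2x_1x_2}$. For $d\ge3$ it is not differentiable at
$(1,\ldots,1,2)$, so it differs from $\sqrt d\,(x_1\cdots x_d)^{1/d}$.}
\end{ex}

\subhead{3.3. Perturbations}

\begin{lemma}\label{l.pert}
There are $\delta\in(0,1)$ and $u_1\in\cU$, invariant under all orthogonal maps
preserving $K$ and $\be$, with the following property. If $w$ is a smooth odd function
with support in the ball $|\bxi|<\delta$, then for all small $\varepsilon$ we have
$u=u_1+\varepsilon w\in\cU$, and
\begin{equation}\label{eq.pert}
H_u(\bxi)^2=\tfrac12\bigl(1+|\bxi|^2+\varepsilon w(\bxi)\bigr),\qquad|\bxi|\le\delta .
\end{equation}
\end{lemma}

{\tt Proof.} Put $\bx(\bxi)=\sqrt{1+|\bxi|^2}\,\be+\bxi$, and choose $\delta<1$ so that
$\Sigma=\{\bx(\bxi)\mid|\bxi|\le\delta\}$ lies in $K$. By the Cauchy--Schwarz inequality,
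$(\bx(\bxi),\bx(\bet))\ge1$. So both the antiball $B=\Sigma^*$ and its polar contain
$\Sigma$. Substituting $\bx(\bxi)$ in (\ref{eq.H}), we see that $H_B^2$ and $H_{B^*}^2$ are
at least $(1+|\bxi|^2)/2$ for $|\bxi|\le\delta$. By (\ref{eq.dual}), equality holds.
Let $u_1$ be obtained from $B$ by Corollary~\ref{c.all}. It has the required invariance,
and (\ref{eq.pert}) follows.

On the ball $|\bxi|\le\delta$, the function $\sqrt{(1+|\bxi|^2)/2}$ has a positive
definite Hessian and is strictly greater than $|\bxi|\ge|\bxi_+|$. Both properties
persist for $H_u$ when $\varepsilon$ is small. Outside the support of $w$ nothing
changes. Hence $u\ge-1$, and $H_u$ is locally convex, therefore convex. \eop

Say that $G$ {\em splits} along a linear hyperplane $V$ if the orthogonal projection of
$G$ onto $V$ lies in $G$. The planar construction of~\cite{P22} and the lifting
of~\cite[Section 3.1]{MP25} produce only bodies that split.

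\begin{prop}\label{p.split}
If $d\ge3$, there is an autopolar body in $K$ that splits along no hyperplane.
\end{prop}

{\tt Proof.} Use orthonormal coordinates $\xi_1,\ldots,\xi_{d-1}$ in $L$. Let
$b_1,\ldots,b_{d-1}$ be nonzero smooth functions with disjoint supports in $(0,\delta)$.
Apply Lemma~\ref{l.pert} to $w=\sum_ib_i(|\bxi|)\xi_i$ with $\varepsilon>0$, and put
$G=G_u$. The convex function $H_u$ has its minimum $1/\sqrt2$ at the origin, so $\be\in G$
by (\ref{eq.G}).

Suppose $G$ splits along $V=\bn^\perp$. All points of $G$ have length at least one, so
$\be\in V$ and $\bn\in L$. Let $\bxi\in L\cap V$. Projecting $\bx$ onto $V$ preserves the
numerator in (\ref{eq.H}) and does not increase the denominator. So the supremum
defining $H_G(\bxi)>0$ can be taken over $G\cap V$. It follows that
$H_u(\bxi+\tau\bn)\ge H_u(\bxi)$ for all $\tau\in\re$. By (\ref{eq.pert}), the derivative
of $w$ along $\bn$ vanishes at $\bxi$, that is, $\sum_ib_i(|\bxi|)n_i=0$. Since
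$L\cap V\ne\{0\}$, the length $|\bxi|$ is arbitrary. Hence $\bn=0$, a contradiction. \eop

\head{4. Autopolar conic polyhedra}

Theorem~\ref{th.main} does not single out the polyhedra. For them we use a second
description, which is not one-to-one but preserves polyhedrality. Call $X\subset K$
{\em subpolar} if $(\bx,\by)\ge1$ for all $\bx,\by\in X$, including $\bx=\by$. Note that
an inclusion $G_1\subset G_2$ between autopolar bodies is an equality, since polarity
reverses it. For autopolar $X$, the next lemma is due to Protasov~\cite{P22}.

\begin{lemma}\label{l.a}
For every nonempty subpolar set $X$, there is a unit vector $\ba\in X^*$. An autopolar
body contains exactly one unit vector.
\end{lemma}

{\tt Proof.} The closed convex hull of $X$ is subpolar. Its point $\bb$ nearest to the
origin satisfies $|\bb|\ge1$ and $(\bx,\bb)\ge|\bb|^2$ for $\bx\in X$. Take
$\ba=\bb/|\bb|$. Two unit vectors with scalar product at least one coincide. \eop

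\noindent\textbf{{\em Construction}}.

\noindent 1) Choose a unit vector $\ba\in K$ and an orthonormal basis of $\ba^\perp$. Let
$O_1,\ldots,O_N$, $N=2^{d-1}$, be the closed orthants of this basis, and put
$$
U_j=\{\bx\in K\mid(\ba,\bx)\ge1,\ \ \bx-(\ba,\bx)\ba\in O_j\}.
$$
2) Choose an arbitrary set $B\subset K$, the {\em seed}. Let $Y_1,\ldots,Y_{2N-1}$ be the sets
$$
B\cap U_1,\ \ldots,\ B\cap U_{N-1},\ \ U_N,\ U_{N-1},\ \ldots,\ U_1 .
$$
3) Starting from $Q_0=\{\ba\}^*$, put $Z_k=Y_k\cap Q_{k-1}$ and $Q_k=Q_{k-1}\cap Z_k^*$.
The output is $G=Q_{2N-1}$.

\begin{theorem}\label{th.con}
The output $G$ is always autopolar. If $B\cup\{\ba\}$ is subpolar, then $G\supset B$.
Every autopolar body is an output. If $K$ is polyhedral, the autopolar polyhedra are
precisely the outputs of finite seeds.
\end{theorem}

{\tt Proof.} The sets $U_j$ cover $Q_0$. Each of them is subpolar, because vectors in
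one orthant have a nonnegative scalar product. Put
$X=\{\ba\}\cup Z_1\cup\cdots\cup Z_{2N-1}$, so that $G=X^*$. Each $Z_k$ lies in some $U_j$
and also in $Q_{k-1}=(\{\ba\}\cup Z_1\cup\cdots\cup Z_{k-1})^*$. Hence $X$ is subpolar,
i.e., $X\subset G$. Conversely, a point of $G$ lies in some $U_j=Y_{2N-j}$ and in every
$Q_k$, so it lies in $Z_{2N-j}$. Thus $G=X=X^*$.

Let $B\cup\{\ba\}$ be subpolar. For $k\le N-1$ we have $Z_k\subset B$, and hence
$B\subset Q_{N-1}$. Therefore $Z_k\supset B\cap U_k$ for all $k\le N$, and $G\supset B$.
If $B$ is autopolar and $\ba$ is its unit vector, this gives $G=B$.

Let $K$ be polyhedral. A nonempty polyhedron $Z\subset K$ is the sum of the convex hull
of its vertices and of a subcone of $K$. So $Z^*$ is the polar of the finite set of
vertices. By induction, if $B$ is finite, then every $Z_k$ is finite or a polyhedron,
and every $Q_k$ is a polyhedron. Conversely, let $P$ be an autopolar polyhedron. Take
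its vertex set as $B$ and its unit vector as $\ba$. Then $G\supset{\rm co}\,B+K=P$, and
so $G=P$. \eop

\begin{remark}
{\em For $d=2$, take as the seed the antiball of the antinorm $f_1$ from Construction~1
of~\cite{P22}. Then $Z_1$ and $Z_2$ are the two halves of the body built there, and the
third step adds nothing.}
\end{remark}

\begin{theorem}\label{th.poly}
Let $K$ be polyhedral, for instance $K=\re^d_+$.

{\rm a)} A finite set $X\subset K$ lies in an autopolar polyhedron if and only if it is subpolar.

{\rm b)} Every self-dual antinorm is a limit of piecewise linear self-dual antinorms,
uniformly on bounded subsets of $K$.

{\rm c)} Every $(d-1)$-dimensional polytope is similar to a facet of an autopolar polyhedron.
\end{theorem}

{\tt Proof.} Part a) follows from Lemma~\ref{l.a} and Theorem~\ref{th.con}.

b) Let $f$ be self-dual with antiball $G$. It is upper semicontinuous as an infimum of
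linear functions, and lower semicontinuous as a concave function on a
polyhedron~\cite[Theorem 10.2]{R}. Fix $\varepsilon>0$. Triangulate the polytope
$\Delta=\{\by\in K\mid(\be,\by)=1\}$ so that $f$ varies by less than $\varepsilon$ on
each simplex. Let $X_1\subset G$ consist of the points $\bv/f(\bv)$, where $\bv$ runs over
the nodes with $f(\bv)>0$. By compactness, there is a finite set $X_2\subset G$ with
$\min_{\bx\in X_2}(\bx,\by)<f(\by)+\varepsilon$ on $\Delta$. By a), some autopolar
polyhedron $P$ contains $X_1\cup X_2$. Its antinorm
$\varphi(\by)=\inf_{\bx\in P}(\bx,\by)$ is less than $f+\varepsilon$ on $\Delta$. At the
nodes $\varphi\ge f$, so by concavity $\varphi\ge f-\varepsilon$ on $\Delta$.

c) Take non-collinear $\bp,\bq\in{\rm int}\,K$ with $|\bp|=|\bq|$ and $(\bp,\bq)=1$;
then $|\bp|>1$. Place a small copy $F$ of the polytope near $\bq$ in the hyperplane
$\Pi=\{\bx\mid(\bp,\bx)=1\}$, so that $F\subset K$ and $F$ is subpolar. Write
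$F=\{\bx\in\Pi\mid(\bn_j,\bx)\ge0,\ j=1,\ldots,m\}$. For small $\tau>0$, the vertices of
$F$ together with $\bp$ and the points $\bp+\tau\bn_j$ form a subpolar set $X\subset K$.
An autopolar polyhedron $P\supset X$ contains $F$ and lies in $X^*$. Hence $\Pi$ supports
$P$ and $P\cap\Pi=F$. \eop

\head{5. Symmetric antinorms}

Let $\Gamma$ be a closed group of orthogonal maps preserving $K$, possibly trivial.
Averaging an interior point over $\Gamma$, we may assume that $\be$ is fixed by
$\Gamma$. We endow the self-dual antinorms with the topology of pointwise convergence on
${\rm int}\,K$. It is Hausdorff, since an autopolar body is the closure of its part in
${\rm int}\,K$.

\begin{theorem}\label{th.sym}
Suppose that $-\bxi\in\Gamma\bxi$ for every $\bxi\in L$. Then $K$ is the circular cone
$\{s\be+\bxi\mid s\ge|\bxi|\}$, and $\sqrt{s^2-|\bxi|^2}$ is the only $\Gamma$-invariant
self-dual antinorm. In all other cases, the set of $\Gamma$-invariant self-dual
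antinorms is homeomorphic to the Hilbert cube $[0,1]^{\mathbb N}$.
\end{theorem}

{\tt Proof.} By (\ref{eq.H}) and (\ref{eq.G}), $f_u$ is invariant if and only if $u$ is.
Let $\cU^\Gamma$ be the set of invariant $u\in\cU$.

In the first case an odd invariant function vanishes, so $\cU^\Gamma=\{0\}$. Moreover,
$|\bxi_+|=|(-\bxi)_+|$, whence $|\bxi_+|^2=|\bxi|^2/2$. The function $\Phi$ of the cone
$K$ is then $|\bxi|^2/2$, and the assertion follows from Example~\ref{ex.zero}.

Now let $-\bxi_0\notin\Gamma\bxi_0$ for some $\bxi_0\in L$. Take a strictly decreasing
sequence $\lambda_k>0$ with $\lambda_1|\bxi_0|<\delta$. Let $\beta_k$ be a nonzero smooth
invariant function supported in a small neighbourhood of $\lambda_k\Gamma\bxi_0$. If the
neighbourhoods are small enough, the odd invariant functions
$\beta_k(\bxi)-\beta_k(-\bxi)$ are nonzero and have disjoint supports in the ball
$|\bxi|<\delta$. By Lemma~\ref{l.pert}, the convex set $\cU^\Gamma$ is
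infinite-dimensional.

The functions $H_u$ are $1$-Lipschitz and $H_u(0)=1/\sqrt2$. By the Arzel\`a--Ascoli
theorem, $\cU^\Gamma$ is compact under locally uniform convergence. It embeds affinely and
continuously in the space $L^2$ of the Gaussian measure on $L$. Keller's
theorem~\cite{K} states that every infinite-dimensional compact convex subset of a
Hilbert space is homeomorphic to the Hilbert cube.

It remains to check that the bijection $u\mapsto f_u$ is continuous. Let $u_k\to u$. By
(\ref{eq.G}), every limit point of a sequence $\bx_k\in G_{u_k}$ lies in $G_u$. Fix
$\by\in{\rm int}\,K$. We have $f_{u_k}(\by)\le|\by|$, so we may assume that
$f_{u_k}(\by)\to\lambda$. Choose $\bx_k\in G_{u_k}$ with $(\bx_k,\by)=f_{u_k}(\by)$.
These points are bounded, because $\by$ is interior. Passing to a limit point, we get
$\lambda\ge f_u(\by)>0$. On the other hand, $\by/f_{u_k}(\by)\in G_{u_k}$, so
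$\by/\lambda\in G_u$ and $\lambda\le f_u(\by)$. \eop

Let $K=\re^d_+$, and let $\Gamma$ consist of all permutations of coordinates. For $d=2$
we are in the first case, which recovers \cite[Theorem 5]{P22}. For $d\ge3$, no
permutation takes $(d-1,-1,\ldots,-1)$ to its negative, and we obtain

\begin{cor}
For every $d\ge3$, the symmetric self-dual antinorms on $\re^d_+$ form a Hilbert cube.
One of them is given by {\rm (\ref{eq.f0})}.
\end{cor}

In spite of Theorem~\ref{th.poly}, none of these antinorms is piecewise linear.

\begin{prop}\label{p.nopoly}
No autopolar polyhedron in $\re^d_+$ is invariant under a transitive group of
permutations of the coordinates.
\end{prop}

{\tt Proof.} Suppose $P$ is invariant under such a group $\Gamma$. The fixed vectors of
$\Gamma$ are the multiples of $\be$, so the unit vector of $P$ is $\be$. Consider the face
$F=\{\bx\in P\mid(\be,\bx)=1\}$. If $F=\{\be\}$, then $\be$ is a vertex and all other
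vertices $\bv$ satisfy $(\bv,\be)>1$. Since $P$ is the polar of its vertex set, it then
coincides near $\be$ with the half-space $(\be,\bx)\ge1$, which contradicts $F=\{\be\}$.
So there is $\bx\in F$ with $\bet=\bx-\be\ne0$. For $\gamma\in\Gamma$ we have
$(\bet,\gamma\bet)=(\bx,\gamma\bx)-1\ge0$. Hence $\sum_\gamma\gamma\bet$ is a nonzero
fixed vector orthogonal to $\be$, which is impossible. \eop

\head{6. Open problems}

The Construction of Section~4 passes repeatedly between facets and vertices, and we have
no sharp bound on the size of its output.

\medskip
\noindent\textbf{Problem 1}. {\em How many vertices does an autopolar polyhedron need in
order to approximate a given self-dual antinorm within $\varepsilon$?}
\medskip

If a permutation group fixes the $i$th coordinate, it preserves the autopolar polyhedron
$\{\bx\in\re^d_+\mid x_i\ge1\}$. Proposition~\ref{p.nopoly} covers the opposite extreme.

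\medskip
\noindent\textbf{Problem 2}. {\em Which permutation groups preserve some autopolar
polyhedron in $\re^d_+$?}

\head{7. Applications}

A convex body on the sphere has constant width $\pi/2$ if and only if the cone over it is
self-dual~\cite{HN}. So Proposition~\ref{p.cone} parametrizes all such bodies that contain
a given point. Han~\cite{H} conjectured that they can be approximated by spherical
polytopes of the same constant width, and proved this on the two-dimensional sphere. The
argument of Section~4 (compare the completions in~\cite{J}) gives this in all dimensions.

\begin{prop}
Every spherical convex body of constant width $\pi/2$ is a Hausdorff limit of spherical
polytopes of constant width $\pi/2$.
\end{prop}

{\tt Proof.} Let $C\subset\re^n$ be a self-dual cone, and let $A\subset C$ be a
polyhedral cone. Let $O_1,\ldots,O_{2^n}$ be the orthants of $\re^n$. Put $Q_0=A'$,
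$Z_j=Q_{j-1}\cap O_j$ and $Q_j=Q_{j-1}\cap Z_j'$. The polyhedral cone $Q=Q_{2^n}$ is the
dual of the set $A\cup\bigcup_jZ_j$. As in the proof of Theorem~\ref{th.con}, it
coincides with this set. Thus $Q=Q'$ and $A\subset Q\subset A'$.

Let $A$ increase so as to exhaust a dense subset of $C$. Then $m_A\to m_C$, and
$m_{A'}\to m_C$ by (\ref{eq.moreau}). Hence the support functions of $Q\cap\ball$ tend
to that of $C\cap\ball$, which implies the Hausdorff convergence. \eop

\end{document}
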